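\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}
\newtheorem{quest}{Question}
\newtheorem{definition}{Definition}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\smallqed}{\hfill{\tiny ($\Box$)}\medskip}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\gt}{\gamma_t}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Transversals in Hypergraphs with Maximum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a hypergraph with $n$ vertices, $m$ edges and maximum degree at most~$3$, and let $\tau(H)$ and $\tau^*(H)$ be its transversal number and fractional transversal number. Henning and Yeo conjectured that $\tau(H) \le n/k+m/6$ if $H$ is $k$-uniform, and they proved the case $k=4$ [Electron. J. Combin. 23(3) (2016), \#P3.50]. Berger and Holzman [arXiv:2606.16921] recently showed that $\tau(H) \le \frac32\tau^*(H)$. We prove that $\tau(H) \le \tau^*(H)+m/6$. This implies the conjecture for every~$k$, as well as the Berger--Holzman bound. For odd~$k$ we obtain a stronger bound than the conjectured one, and for every $k\ge 2$ we determine all pairs $(a,b)$ such that $\tau(H)\le an+bm$ for all $k$-uniform hypergraphs of maximum degree at most~$3$. As an application, we show that a graph on $n$ vertices with minimum degree at least~$5$ has total domination number at most $19n/51$.
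\end{abstract}

\section{Notation and Definitions}

This paper concerns upper bounds on the transversal number of a hypergraph. Our hypergraphs are finite and their edges are nonempty. Repeated edges and isolated vertices are allowed. We write $n(H)$ and $m(H)$ for the numbers of vertices and edges of $H$. The \emph{degree} of a vertex is the number of edges containing it, and $\Delta(H)$ is the largest degree. We call $H$ \emph{$k$-uniform} if all its edges have size~$k$, and \emph{$d$-regular} if all its vertices have degree~$d$.

A \emph{transversal} of $H$ is a set of vertices meeting all edges, and $\tau(H)$ is the smallest size of one. We call $H$ \emph{$\tau$-critical} if the deletion of any edge lowers $\tau(H)$. A \emph{fractional transversal} assigns nonnegative weights to the vertices so that each edge has weight at least~$1$, and $\tau^*(H)$ is the smallest total weight of one. If all edges have size at least~$k$, then the constant weight $1/k$ shows that $\tau^*(H)\le n(H)/k$. If $\Delta(H)\le 3$, then summing over the edges shows that $\tau^*(H)\ge m(H)/3$.

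Let $G$ be a graph with vertex set $V$. We identify components and triangles with their vertex sets. A component is \emph{odd} or \emph{even} according to its order, and $o(G)$ is the number of odd components. For $X\subseteq V$, we let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. We call $X$ \emph{matchable} if the induced subgraph $G[X]$ has a perfect matching; the empty set is matchable. The graph $G$ is \emph{factor-critical} if $V\sm\{v\}$ is matchable for all $v\in V$. Such a graph is connected and has odd order.

The minimum degree of $G$ is denoted by $\delta(G)$. If $\delta(G)\ge1$, the \emph{total domination number} $\gt(G)$ is the smallest size of a set that contains a neighbor of every vertex.

\section{The Hypergraphs $E_k$, $T_k$ and $R_k$}

For each $k\ge2$, three $k$-uniform hypergraphs of maximum degree at most~$3$ will turn out to be extremal. The first two are familiar from~\cite{ChMc,HeLo}.

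\begin{definition}\label{d:three}
Let $k\ge 2$.
\begin{description}
\item[(A):] $E_k$ consists of a single edge on $k$ vertices.
\item[(B):] Take disjoint sets $X,Y,Z$ with $|X|=\lceil k/2\rceil$ and $|Y|=|Z|=\lfloor k/2\rfloor$. The \textbf{generalized triangle} $T_k$ has the edges $X\cup Y$, $X\cup Z$ and $Y\cup Z$, where one new vertex is added to the last edge if $k$ is odd.
\item[(C):] Fix integers $i,j\ge0$ with $k=2i+3j$, and let
\[
P=\{123,156,245,346\},\qquad Q=\{124,135,146,236,256,345\}.
\]
The hypergraph $R_k$ has $i$ vertices for each triple in $P$ and $j$ vertices for each triple in $Q$. Its edges are $e_1,\ldots,e_6$, where $e_t$ consists of the vertices whose triple contains~$t$.
\end{description}
\end{definition}

The ten triples in (C) form the well-known $2$-$(6,3,2)$ design. Each of $1,\ldots,6$ occurs twice in $P$ and three times in $Q$, so $R_k$ is $k$-uniform and $3$-regular. No two of the triples are disjoint, so $\tau(R_k)\ge3$, and any three triples of $P$, or the triples $124,135,146$ of $Q$, give a transversal. The values of $(n,m,\tau)$ for $E_k$, $T_k$ and $R_k$ are therefore
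\[
(k,1,1),\qquad (\lceil 3k/2\rceil,3,2),\qquad (2k,6,3).
\]
The hypergraph $R_4$ is the extremal hypergraph $H_8$ of~\cite{HeYe16}.

\section{Main Results}

Our main result needs no assumption on the edge sizes. It is proved in Section~\ref{S:proof}.

\begin{thm}\label{t:main}
If $H$ is a hypergraph with $\Delta(H)\le3$, then
\[
\tau(H)\le\tau^*(H)+\frac{m(H)}{6}.
\]
Furthermore, if $H$ is connected, $2\tau(H)>m(H)$ and $m(H)\ne3$, then $3\tau^*(H)\ge m(H)+\frac{13}{8}$.
\end{thm}

The next two theorems are derived from it in Section~\ref{S:uniform}.

\begin{thm}\label{t:uniform}
Let $k\ge2$, and let $H$ be a $k$-uniform hypergraph with $n$ vertices, $m$ edges and $\Delta(H)\le3$. Then the following hold.
\begin{description}
\item[(a):] $\displaystyle\tau(H)\le\frac nk+\frac m6$.
\item[(b):] If $H$ is connected, then equality holds in {\rm(a)} if and only if either $H$ is $3$-regular with $\tau(H)=m/2$, or $k$ is even and $H=T_k$.
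\item[(c):] If $k$ is odd, then $\displaystyle\tau(H)\le\frac{n}{k+1}+\frac{(k+3)m}{6(k+1)}$.
\end{description}
\end{thm}

The bound in (a) is attained by $R_k$ for every~$k$. The bound in (c) is smaller than that in (a) unless $H$ is $3$-regular, and it is attained by both $T_k$ and $R_k$. In fact, a linear bound need only be tested on an isolated vertex and the three hypergraphs of Definition~\ref{d:three}.

\begin{thm}\label{t:all}
Let $k\ge2$, and let $a$ and $b$ be real numbers. The inequality $\tau(H)\le a\,n(H)+b\,m(H)$ holds for all $k$-uniform hypergraphs $H$ with $\Delta(H)\le3$ if and only if
\[
a\ge0,\qquad ka+b\ge1,\qquad \lceil 3k/2\rceil a+3b\ge2,\qquad 2ka+6b\ge3.
\]
\end{thm}

In Section~\ref{S:td} we give applications with no restriction on the maximum degree. The \emph{Tuza constant} $c_k$ (see~\cite{Tu90}) is the supremum of $\tau(H)/(n(H)+m(H))$ over all $k$-uniform hypergraphs~$H$.

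\begin{thm}\label{t:td}
Let $G$ be a graph of order $n$.
\begin{description}
\item[(a):] If $\delta(G)\ge5$, then $\gt(G)\le\frac{19}{51}n<0.3726\,n$.
\item[(b):] If $\delta(G)\ge6$, then $\gt(G)\le\frac{4549}{13299}n<0.3421\,n$.
\end{description}
Moreover, $\frac3{16}\le c_5\le\frac{29}{153}$ and $\frac16\le c_6\le\frac{29}{165}$.
\end{thm}

The best earlier bounds known to us are $\frac{2453}{6500}n\approx0.3774\,n$ for $\delta(G)\ge5$, due to Eustis, Henning and Yeo~\cite{EuHeYe}, and $\frac{5138}{14145}n\approx0.3632\,n$ for $\delta(G)\ge6$, due to Henning and Yeo~\cite{HeYe21}.

\subsection{Motivation}

Theorem~\ref{t:uniform}(a) settles the following conjecture of Henning and Yeo.

\begin{conj}{\rm(\cite{HeYe13,HeYe16})}\label{conj1}
Let $k\ge2$. Every $k$-uniform hypergraph $H$ with $\Delta(H)\le3$ satisfies $\tau(H)\le n(H)/k+m(H)/6$.
\end{conj}

For $k\ge4$ the degree condition cannot be dropped~\cite{HeYe13}. The earlier progress is collected below.

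\begin{thm}\label{t:known}
Conjecture~\ref{conj1} is known to hold in the following cases.\\
\indent{\rm(a)} $k=3$ {\rm(Chv\'atal, McDiarmid~\cite{ChMc}).}\\
\indent{\rm(b)} $k=2$, or $\Delta(H)\le2$ {\rm(Henning, Yeo~\cite{HeYe13}).}\\
\indent{\rm(c)} $k=4$ {\rm(Henning, Yeo~\cite{HeYe16}).}\\
\indent{\rm(d)} $k=6$ and $H$ is $3$-regular {\rm(Henning, L\"owenstein, Yeo~\cite{HeLoYe}).}\\
\indent{\rm(e)} $H$ is $3$-regular {\rm(Berger, Holzman~\cite{BeHo}).}
\end{thm}

Case (d) had been conjectured by Tuza and Vestergaard~\cite{TuVe}. The closest work to ours is that of Berger and Holzman. They prove, in the dual language of edge covers, that $\tau(H)\le\frac32\tau^*(H)$ whenever $\Delta(H)\le3$. For $k$-uniform hypergraphs this gives $\tau(H)\le 3n(H)/(2k)$, which is weaker than Conjecture~\ref{conj1} unless $H$ is $3$-regular. Since $m(H)\le3\tau^*(H)$, Theorem~\ref{t:main} implies their theorem. Its proof uses none of the results in Theorem~\ref{t:known}.

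The proof begins with a theorem of Gallai, in the form given by Stehl\'{\i}k and Seb\H{o} (Theorem~\ref{t:gallai} below). This reduces the problem to hypergraphs with $m=2\tau-1$ whose edge intersection graph is factor-critical. Campbell~\cite{Ca} recently combined Stehl\'{\i}k's theorem with Theorem~\ref{t:known}(c) to solve a different problem. Berger and Holzman also reduce to a factor-critical graph with an exact fractional cover, and they also use contraction and the Gallai--Edmonds decomposition. Their key proposition says that in this situation the sets of size less than~$3$ carry weight at least~$1$. Conjecture~\ref{conj1} requires the sharp constant $3/2$, with singletons counted twice. We obtain it from a structural result on factor-critical graphs, Lemma~\ref{l:even}, which takes the place of the explicit family of bad hypergraphs in~\cite{HeYe16}.

\section{Preliminary Lemmas}\label{S:lobes}

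We use the following special case of the Gallai--Edmonds theorem (see~\cite[Theorem~3.2.1]{LoPl}).

\begin{thm}\label{t:GE}
Let $J$ be a graph with a matching that misses exactly one vertex. Let $\cD$ be the set of components of the subgraph induced by the vertices $v$ for which $V(J)\sm\{v\}$ is matchable, and let $A=N(\bigcup\cD)$. Then $|\cD|=|A|+1$, and for each $D\in\cD$ the graph $J[D]$ is factor-critical and $V(J)\sm D$ is matchable.
\end{thm}

Throughout this section, $G$ is a factor-critical graph with vertex set $V$, and $\cT$ is a family of triangles of $G$ such that $V\sm T$ is not matchable for any $T\in\cT$. A vertex is \emph{free} if it lies in no member of $\cT$.

\begin{definition}\label{d:lobe}
A \textbf{strong barrier} is a set $B\subseteq V$ such that $|B|\ge2$, $o(G-B)=|B|-1$, and $V\sm D$ is matchable for every odd component $D$ of $G-B$. A \textbf{lobe} is a set of one of the following two kinds, for some strong barrier $B$.
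\begin{description}
\item[(A):] An \textbf{even lobe} is an even component of $G-B$.
\item[(B):] An \textbf{odd lobe} is an odd component $U$ of $G-B$ such that $G[U]$ is factor-critical and $V\sm(U\cup\{s,s'\})$ is matchable for all distinct $s,s'\in N(U)$.
\end{description}
A vertex of an even lobe $W$ is \textbf{loose} in $W$ if every member of $\cT$ containing it has only one vertex in $W$. An even lobe is \textbf{terminal} if all its vertices are loose, or if it has two nonadjacent loose vertices.
\end{definition}

\begin{lem}\label{l:basic}
The following hold for every nonempty $S\subseteq V$.
\begin{description}
\item[(i):] $o(G-S)\le|S|-1$.
\item[(ii):] If $o(G-S)=|S|-1$ and $Y$ consists of three vertices of $S$, then $V\sm Y$ is not matchable.
\item[(iii):] Let $o(G-S)=|S|-1$, and let $W$ be an even component of $G-S$. Then $W$ is matchable, $V\sm(W\cup\{s\})$ is matchable for all $s\in S$, and $G-W$ is connected. For $w\in W$, every perfect matching of $G-w$ has exactly one edge leaving $W$.
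\item[(iv):] Suppose that $|S|\ge2$ and that there are $|S|-1$ disjoint sets of odd size, each of which is a union of components of $G-S$ and has a matchable complement in $V$. Then $S$ is a strong barrier.
\end{description}
\end{lem}

\proof Let $s\in S$. A perfect matching of $G-s$ joins each odd component of $G-S$ to its own vertex of $S\sm\{s\}$, which proves (i). Part (ii) holds since the $|S|-3$ vertices of $S\sm Y$ cannot serve $|S|-1$ odd components.

In (iii), the odd components use all of $S\sm\{s\}$, so no edge of the matching leaves $W$. Hence $W$ and $V\sm(W\cup\{s\})$ are matchable. It follows that every $s\in S$ lies in the unique odd component of $G-W$. Each component of $G-W$ meets $N(W)\subseteq S$, so $G-W$ is connected. In a perfect matching of $G-w$, an odd number of edges leave $W$, and at most one vertex of $S$ is available for them.

In (iv), each of the given sets contains an odd component of $G-S$. By (i), each contains exactly one, and there are no others. The even components are matchable by (iii), so every odd component has a matchable complement. \qed

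\begin{lem}\label{l:two}
Let $T$ be a triangle such that $V\sm T$ is not matchable, and let $x\in T$. There is a strong barrier $B$ such that $G-B$ has at least two components, all of which are lobes. Moreover, $B\cup\{x\}$ is contained in a set $S$ with $o(G-S)=|S|-1$.
\end{lem}

\proof Let $T=\{x,y,z\}$. Since $G-x$ has a perfect matching, Theorem~\ref{t:GE} applies to $J=G-x-y$. Let $\cD$ and $A$ be as in that theorem, and let $S=A\cup\{x,y\}$. The members of $\cD$ are $|S|-1$ odd components of $G-S$, so $o(G-S)=|S|-1$ by Lemma~\ref{l:basic}(i). Using the edge $xy$, we see that $V\sm D$ is matchable for each $D\in\cD$. Since $V\sm T$ is not matchable, $z$ lies in no member of $\cD$.

For a nonempty family $\cX\subseteq\cD$, write $N(\cX)=N(\bigcup\cX)\subseteq S$. This set is nonempty as $G$ is connected, and so $|N(\cX)|\ge|\cX|+1$ by Lemma~\ref{l:basic}(i). Equality holds for $\cX=\cD$. Choose a minimal nonempty $\cX$ for which equality holds, and let $B=N(\cX)$. Then $B$ is a strong barrier, and the odd components of $G-B$ are the members of $\cX$. If $G-B$ had only one component, then only two vertices would lie outside $\bigcup\cX$. This is impossible, as $x$, $y$ and $z$ all do.

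It remains to show that each $U\in\cX$ is an odd lobe. Let $s,s'\in N(U)$ be distinct. By minimality, $|N(\cX')|\ge|\cX'|+2$ for all nonempty $\cX'\subseteq\cX\sm\{U\}$. By Hall's theorem, the $|B|-2$ members of $\cX\sm\{U\}$ can be matched to the vertices of $B\sm\{s,s'\}$. These members induce factor-critical graphs, and the even components of $G-B$ are matchable. Hence $V\sm(U\cup\{s,s'\})$ is matchable. \qed

\begin{lem}\label{l:odd}
Every odd lobe contains a free vertex or an even lobe.
\end{lem}

\proof Let $U$ be an odd lobe with strong barrier $B$, and suppose that some $x\in U$ lies in a triangle $T\in\cT$. By induction on $|U|$, it suffices to show that $U$ properly contains a lobe.

Let $O=V\sm U$, a set of even size. Form $G^+$ from $G$ by joining each vertex of $B$ to all other vertices of $O$, and by making each component of $G-B$ other than $U$ a clique. Then $G^+$ is factor-critical, all added edges lie within $O$, and $G^+[O\sm B]$ has $|B|-2$ odd components. We need two properties of $G^+$.

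\begin{description}
\item[(a):] \emph{For distinct $p,p'\in O$, the set $O\sm\{p,p'\}$ is matchable in $G^+$.}

Suppose that $j$ of the two vertices lie in $B$. After their deletion, at most $(|B|-2)+(2-j)=|B|-j$ of the cliques partitioning $O\sm B$ are odd. Match one vertex from each of these to a remaining vertex of $B$. What is left is a disjoint union of cliques of even order.

\item[(b):] \emph{If $Y\subseteq U\cup N(U)$ and $V\sm Y$ is matchable in $G^+$, then it is matchable in $G$.}

Let $M$ be a perfect matching of $G^+-Y$. Let $Z$ consist of the vertices of $N(U)$ that lie in $Y$ or are matched into $U$. Then $M$ contains a perfect matching of $O\sm Z$. Hence $|Z|$ is even and $|B\sm Z|\ge|B|-2$, so $|Z|\in\{0,2\}$. By Definition~\ref{d:lobe}, $O\sm Z$ is matchable in $G$. The other edges of $M$ have an end in $U$, and so belong to $G$.
\end{description}

By (b), $V\sm T$ is not matchable in $G^+$. Apply Lemma~\ref{l:two} to $G^+$, $T$ and $x$, obtaining a strong barrier $B'$ of $G^+$ and a set $S\supseteq B'\cup\{x\}$. If $S$ contained two vertices $p,p'$ of $O$, then $V\sm\{x,p,p'\}$ would be matchable in $G^+$, by (a) and the fact that $G[U]$ is factor-critical. This contradicts Lemma~\ref{l:basic}(ii). Hence $|B'\cap O|\le1$, and in particular $B'$ meets $U$.

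The set $O\sm B'$ contains a vertex of $B$, so it lies in a single component $C$ of $G^+-B'$. Every other component is a proper subset of $U$ and is also a component of $G-B'$. Let $U'$ be one of these; it is a lobe of $G^+$.

We show that $B'$ is a strong barrier of $G$. Each odd component of $G^+-B'$ is a union of components of $G-B'$, and its complement is matchable in $G^+$. For a component other than $C$, the complement is matchable in $G$ by (b). If $C$ is odd, the same is true of $V\sm C$, since this set has at most one vertex in $O$ and so spans no added edge. Thus Lemma~\ref{l:basic}(iv) applies.

If $U'$ is even, it is therefore an even lobe of $G$. If $U'$ is odd, then $G[U']=G^+[U']$ and $U'\cup N(U')\subseteq U\cup N(U)$, so (b) shows that $U'$ is an odd lobe of $G$. \qed

\begin{lem}\label{l:even}
Every lobe contains a free vertex or a terminal lobe. Consequently, if $\cT\ne\emptyset$, then $G$ has two nonadjacent free vertices or a terminal lobe.
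\end{lem}

\proof The second statement follows from the first and Lemma~\ref{l:two}. For the first, by Lemma~\ref{l:odd} it suffices to consider an even lobe $W$ that contains no smaller even lobe and no free vertex, and to show that $W$ is terminal. We may assume that some member of $\cT$ has at least two vertices in $W$, since otherwise all vertices of $W$ are loose.

Let $B$ be a strong barrier for $W$, and let $R=V\sm W$, a set of odd size. Form $G'$ from $G$ by contracting $R$ to a single vertex $r$. By Lemma~\ref{l:basic}(iii), $G'$ is factor-critical, and $R\sm\{s\}$ is matchable in $G$ for every $s\in N(W)$. The latter fact gives the following.

\begin{description}
\item[(a):] \emph{If $Y\subseteq W$ and $G'-Y$ has a perfect matching, then so does $G-Y$. If $Y\subseteq W$, $s\in N(W)$ and $G'-Y-r$ has a perfect matching, then so does $G-Y-s$.}
\end{description}

Let $\cT'$ consist of the images in $G'$ of those members of $\cT$ that have at least two vertices in $W$. This is a nonempty family of triangles of $G'$, and by (a) none of them has a matchable complement in $G'$. A vertex of $W$ is free with respect to $\cT'$ exactly when it is loose in $W$.

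\begin{description}
\item[(b):] \emph{Every even lobe of $G'$ contains $r$.}

Suppose that $W'$ is an even lobe of $G'$ with $r\notin W'$, and let $B'$ be its strong barrier. Since $|B'|\ge2$, we have $W'\subsetneq W$. Let $B''=B'$ if $r\notin B'$, and let $B''=(B'\sm\{r\})\cup B$ otherwise. Every component of $G'-B'$ that avoids $r$, including $W'$, is a component of $G-B''$. By (a), the odd ones have matchable complements in $G$.

If $r\notin B'$ and the component $C$ of $G'-B'$ containing $r$ is odd, we add to these odd components the odd set $(C\sm\{r\})\cup R$. Its complement in $V$ is the matchable set $V(G')\sm C$. If $r\in B'$, we add instead the $|B|-1$ odd components of $G-B$. In all cases we have $|B''|-1$ sets as in Lemma~\ref{l:basic}(iv). So $B''$ is a strong barrier of $G$, and $W'$ is an even lobe of $G$. This contradicts the minimality of $W$.
\end{description}

By Lemma~\ref{l:two}, $G'$ has a strong barrier $B'$ such that $G'-B'$ has at least two components, all of them lobes of $G'$. By (b) and Lemma~\ref{l:odd}, applied to $G'$ and $\cT'$, each component avoiding $r$ contains a vertex that is loose in $W$.

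If $r\notin B'$, such a vertex is not adjacent to $r$. It then has no neighbor in $G$ outside $W$, and so it is free with respect to $\cT$, contrary to our assumption. Hence $r\in B'$. Two different components of $G'-B'$ now give two nonadjacent loose vertices, so $W$ is terminal. \qed

\section{Proof of Main Result}\label{S:proof}

We work in the dual setting. A \emph{complex} $K$ consists of a finite set $V$ of \emph{points} and a family of nonempty subsets of size at most~$3$, called \emph{faces}, which contains all singletons and is closed under taking nonempty subsets. A face of size~$3$ is a \emph{triple}. The \emph{graph} $G$ of $K$ has vertex set $V$, and its edges are the faces of size~$2$. We call $K$ \emph{connected} if $G$ is connected.

For $Y\subseteq V$, let $\rho(Y)$ be the smallest number of faces that partition $Y$. We call $K$ \emph{critical} if $\rho(V\sm\{x\})<\rho(V)$ for all $x\in V$. The following theorem goes back to Gallai's work on color-critical graphs~\cite{Ga}. It was extended to hypergraphs by Stehl\'{\i}k~\cite{St}, and we use the form in Seb\H{o}~\cite[Section~2]{Se}.

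\begin{thm}{\rm(\cite{Ga,Se,St})}\label{t:gallai}
If $K$ is a connected critical complex, then $2\rho(V)\le|V|+1$. If equality holds, then the graph of $K$ is factor-critical.
\end{thm}

A \emph{weighting} of $K$ is a nonnegative function $f$ on the faces such that $\sum_{F\ni x}f(F)=1$ for every point~$x$. The \emph{surplus} and the \emph{loss} of a set $Y\subseteq V$ are
\[
\sigma(Y)=2\rho(Y)-|Y|,\qquad
\ell(Y)=\sum_{F\cap Y\ne\emptyset}(3-|F\cap Y|)f(F)=3\sum_{F\cap Y\ne\emptyset}f(F)-|Y|.
\]
The faces contained in $Y$ form a complex, and moving the weight of each face $F$ that meets $Y$ to $F\cap Y$ gives a weighting of it. The surplus and loss of this smaller complex are $\sigma(Y)$ and $\ell(Y)$.

Both $\sigma(Y)$ and $\ell(Y)$ are additive over the components of $G[Y]$, and $\ell(Y)\ge0$. Moreover,
\begin{equation}\label{e:match}
\sigma(Y)\ge\sigma(V)\quad\mbox{if $V\sm Y$ is matchable in $G$,}
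\end{equation}
since a partition of $Y$ extends to one of $V$ by adding the matching. Finally, for $X\subseteq V$, the second formula for the loss gives
\begin{equation}\label{e:delete}
\ell(V)=\ell(V\sm X)-|X|+3\sum_{F\subseteq X}f(F).
\end{equation}

Let $\lambda(1)=2$, $\lambda(3)=\frac32$, $\lambda(5)=\frac74$, and $\lambda(t)=\frac{13}8$ for all other positive integers~$t$.

\begin{thm}\label{t:key}
The following hold for every weighted complex $K$ on a point set $V$.
\begin{description}
\item[(a):] $\ell(V)\ge\frac32\sigma(V)$.
\item[(b):] If $K$ is connected and $\sigma(V)\ge1$, then $\ell(V)\ge\lambda(|V|)$.
\end{description}
\end{thm}

\proof Let $K$, with weighting $f$ and graph $G$, be a counterexample with $t=|V|$ as small as possible. Let $\cT$ be its set of triples. We establish a sequence of claims about $K$ and then reach a contradiction.

\begin{claim}\label{c:tight}
The graph $G$ is factor-critical, $\sigma(V)=1$ and $\ell(V)<\lambda(t)$. No member of $\cT$ has a matchable complement.
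\end{claim}

\proof By additivity $K$ is connected, and since $\ell(V)\ge0$ we have $\sigma(V)\ge1$. Suppose that $\rho(V\sm\{x\})=\rho(V)$ for some point $x$. Then $\sigma(V\sm\{x\})=\sigma(V)+1$, so (\ref{e:delete}) and minimality give
\[
\ell(V)\ge\ell(V\sm\{x\})-1\ge\tfrac32\sigma(V)+\tfrac12\ge2,
\]
and both (a) and (b) hold. Hence $K$ is critical. By Theorem~\ref{t:gallai}, $\sigma(V)=1$ and $G$ is factor-critical. Since $\lambda(t)\ge\frac32$ and $K$ is a counterexample, $\ell(V)<\lambda(t)$. A triple $T$ has $\sigma(T)=-1$, so its complement is not matchable, by (\ref{e:match}). \smallqed

By Claim~\ref{c:tight}, the results of Section~\ref{S:lobes} apply to $G$ and $\cT$.

\begin{claim}\label{c:exists}
We have $t\ge5$ and $\ell(V)<\frac74$, and $G$ has a terminal lobe.
\end{claim}

\proof Suppose that $\cT=\emptyset$. If $t=1$, then $\ell(V)=2$. Otherwise, since $3-|F|\ge|F|/2$ for each face $F$, we have $\ell(V)\ge t/2\ge\lambda(t)$. Both contradict Claim~\ref{c:tight}. So there is a triple, and its complement is nonempty. As $t$ is odd, $t\ge5$, and hence $\ell(V)<\frac74$.

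The faces containing a free point contribute at least~$1$ to $\ell(V)$. Two nonadjacent free points lie in no common face, and would therefore give $\ell(V)\ge2$. By Lemma~\ref{l:even}, there is a terminal lobe. \smallqed

\begin{claim}\label{c:barrier}
Let $B$ be a strong barrier. Then $\ell(D)\ge\lambda(|D|)\ge\frac32$ for each odd component $D$ of $G-B$, and
\begin{equation}\label{e:barrier}
\ell(V)\ge\sum_C\ell(C)-|B|,
\end{equation}
where $C$ ranges over the components of $G-B$. In particular, $\ell(V)\ge\ell(W)-\frac12$ for every even lobe $W$.
\end{claim}

\proof Since $V\sm D$ is matchable, $\sigma(D)\ge1$ by (\ref{e:match}), and the bound on $\ell(D)$ follows by minimality. Inequality (\ref{e:barrier}) follows from (\ref{e:delete}) with $X=B$. For an even component $W$ of $G-B$, it gives $\ell(V)\ge\ell(W)+\frac32(|B|-1)-|B|\ge\ell(W)-\frac12$. \smallqed

\begin{claim}\label{c:terminal}
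Every terminal lobe $W$ is a face of size~$2$, with $\ell(W)=4-3f(W)$ and $f(W)>\frac12$.
\end{claim}

\proof Suppose that $W$ has two nonadjacent loose points. The faces containing one of them have total weight~$2$. Let $u$ be the total weight of the triples among these faces. The other faces have size at most~$2$, so $\ell(V)\ge2-u$. Each of the triples meets $W$ in a single point, so $\ell(W)\ge2u+(2-u)$. By Claim~\ref{c:barrier}, $\ell(V)\ge\frac32+u$. Adding the two bounds on $\ell(V)$ gives $\ell(V)\ge\frac74$, contrary to Claim~\ref{c:exists}.

Hence all points of $W$ are loose. Suppose that $|W|\ge4$, and now let $u$ be the total weight of the triples meeting $W$. Each of these meets $W$ once, so the sum of $|F\cap W|f(F)$ over all other faces is $|W|-u$. These other faces satisfy $3-|F\cap W|\ge3-|F|\ge|F\cap W|/2$. Therefore
\[
\ell(V)\ge2-\frac u2\qquad\mbox{and}\qquad \ell(V)\ge\ell(W)-\frac12\ge\Bigl(2-\frac u2\Bigr)+2u-\frac12=\frac32+\frac{3u}2.
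\]
Three times the first bound plus the second gives $\ell(V)\ge\frac{15}8$, again a contradiction.

So $|W|=2$, and $W$ is a face because $G[W]$ is connected. No triple contains $W$, so $\ell(W)=f(W)+4(1-f(W))=4-3f(W)$. By Claims~\ref{c:exists} and~\ref{c:barrier}, $\frac74>\frac72-3f(W)$, and so $f(W)>\frac12$. \smallqed

\begin{claim}\label{c:even}
Every even lobe $W'$ satisfies $\ell(W')\ge\frac12$.
\end{claim}

\proof By Lemma~\ref{l:even}, $W'$ contains a free point or a terminal lobe $W$. In the first case $\ell(W')\ge1$. In the second, the face $W$ contributes $f(W)>\frac12$ to $\ell(W')$. \smallqed

We can now finish the proof of Theorem~\ref{t:key}. Let $W$ be a terminal lobe, with strong barrier $B$. The graph $G-W$ is connected by Lemma~\ref{l:basic}(iii), and $\sigma(V\sm W)\ge1$ by (\ref{e:match}). By minimality and (\ref{e:delete}),
\[
\ell(V)\ge\lambda(t-2)-2+3f(W).
\]
By (\ref{e:barrier}) and Claim~\ref{c:terminal},
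\[
\ell(V)\ge4-3f(W)+\sum_{C\ne W}\ell(C)-|B|,
\]
where $C$ ranges over the other components of $G-B$. When we add these inequalities, $f(W)$ cancels and we obtain
\begin{equation}\label{e:sum}
2\ell(V)\ge\lambda(t-2)+\sum_{C\ne W}\ell(C)+2-|B|.
\end{equation}
The left side is less than $\frac72$ by Claim~\ref{c:exists}. By Claim~\ref{c:barrier}, the right side is at least $\frac32+\frac32(|B|-1)+2-|B|=2+|B|/2$. Hence $|B|=2$. An even component other than $W$ would add a further $\frac12$ by Claim~\ref{c:even}, so there is none. Thus $G-B$ consists of $W$ and one odd component of order $t-4$, and (\ref{e:sum}) gives
\[
2\ell(V)\ge\lambda(t-2)+\lambda(t-4).
\]
The right side equals $\frac72$ if $t=5$, equals $\frac{13}4$ if $t=7$, and is at least $\frac{13}4$ if $t\ge9$. In each case $\ell(V)\ge\lambda(t)$, contrary to Claim~\ref{c:tight}. \qed

The constant $\frac{13}8$ cannot be increased. Consider the complex on seven points with maximal faces $123$, $124$, $34$, $156$, $256$, $57$ and $67$, and give these the weights $\frac38,\frac38,\frac58,\frac14,\frac14,\frac12,\frac12$. It has $\rho(V)=4$ and $\ell(V)=\frac{13}8$.

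\medskip
\noindent\textbf{Proof of Theorem~\ref{t:main}.} Let $\Delta(H)\le3$. Let $K(H)$ be the complex whose points are the edges of $H$, and whose faces are the nonempty sets of edges having a common vertex. Then $|V|=m(H)$ and $\rho(V)=\tau(H)$. If $H$ is connected and has an edge, then $K(H)$ is connected.

Take an optimal fractional transversal of $H$, and give the weight of each non-isolated vertex to the face formed by the edges containing it. Every point is then covered with weight at least~$1$. If a point $x$ is covered with weight more than~$1$, move the excess from faces $F\ni x$ to the faces $F\sm\{x\}$, discarding it when $F=\{x\}$. This affects no other point and does not raise the total weight. We arrive at a weighting of total weight at most $\tau^*(H)$, so
\[
\ell(V)\le3\tau^*(H)-m(H).
\]
Theorem~\ref{t:key}(a) now gives $\frac32(2\tau(H)-m(H))\le3\tau^*(H)-m(H)$, which is the first assertion. The second follows from Theorem~\ref{t:key}(b), as $\lambda(t)\ge\frac{13}8$ for $t\ne3$. \qed

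\section{Proofs of Theorems~\ref{t:uniform} and~\ref{t:all}}\label{S:uniform}

If $H$ is connected and $\tau$-critical with at least one edge, and $\Delta(H)\le3$, then $K(H)$ is connected and critical. Hence $2\tau(H)\le m(H)+1$ by Theorem~\ref{t:gallai}.

\medskip
\noindent\textbf{Proof of Theorem~\ref{t:uniform}.} Part (a) follows from Theorem~\ref{t:main}, since $\tau^*(H)\le n/k$. For the other parts, let $\Phi=3n-km$. This is a nonnegative integer, and it is zero exactly when $H$ is $3$-regular. By the second assertion of Theorem~\ref{t:main},
\begin{equation}\label{e:phi}
\Phi\ge\frac{13k}8\quad\mbox{if $H$ is connected, $2\tau(H)=m+1$ and $m\ne3$.}
\end{equation}

\textbf{(b):} The bound in (a) equals $m/2+\Phi/(3k)$, and the hypergraphs listed in (b) attain it. Conversely, let $H$ be connected and attain it. Then $m\ge1$, and $H$ is $\tau$-critical, since deleting an edge lowers the bound. If $2\tau(H)\le m$, then $\Phi=0$ and $\tau(H)=m/2$. Otherwise $2\tau(H)=m+1$ and $\Phi=3k/2$. By (\ref{e:phi}), $m=3$, and so $\tau(H)=2$ and $n=3k/2$. No vertex has degree~$3$, so $H$ is $2$-regular. Any two of its three edges then share $k/2$ vertices, and $H=T_k$.

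\textbf{(c):} The bound can be written as
\[
\tau(H)\le\frac m2+\frac{\Phi}{3(k+1)}.
\]
It is additive over components, it holds when $m=0$, and its right side decreases when an edge is deleted. We may therefore assume that $H$ is connected and $\tau$-critical with $m\ge1$. If $2\tau(H)\le m$ there is nothing to prove, so let $2\tau(H)=m+1$. We must show that $\Phi\ge3(k+1)/2$.

If $m=3$, then no vertex has degree~$3$. Hence $n\ge(3k+1)/2$, which gives the required bound. Suppose that $m\ne3$, so that (\ref{e:phi}) applies. For $k\ge5$ we have $13k/8>(3k+1)/2$, and the bound follows because $\Phi$ is an integer. For $k=3$, the number $\Phi$ is a multiple of~$3$ and is at least $39/8$, so $\Phi\ge6$. \qed

For Theorem~\ref{t:all} we also need the Chv\'atal--McDiarmid bound.

\begin{thm}{\rm(\cite{ChMc})}\label{t:CM}
If $k\ge2$ and $H$ is $k$-uniform, then
\[
\tau(H)\le\frac{n(H)+\lfloor k/2\rfloor m(H)}{\lfloor3k/2\rfloor}.
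\]
\end{thm}

\noindent\textbf{Proof of Theorem~\ref{t:all}.} The four conditions say that the inequality holds for an isolated vertex, $E_k$, $T_k$ and $R_k$. They are therefore necessary. The vectors $(n,m)$ of these four hypergraphs are
\[
(1,0),\qquad(k,1),\qquad(\lceil3k/2\rceil,3),\qquad(2k,6),
\]
and their slopes increase from $0$ to $3/k$.

Let $H$ be $k$-uniform with $\Delta(H)\le3$. Since $km(H)\le3n(H)$, we can write $(n(H),m(H))=\alpha(n(H_1),m(H_1))+\beta(n(H_2),m(H_2))$, where $\alpha,\beta\ge0$ and $H_1,H_2$ are consecutive in the list. For each consecutive pair there is a linear bound on $\tau$ that is valid for $H$ and is attained by both $H_1$ and $H_2$. For the first pair it is $\tau\le m$, and for the second it is Theorem~\ref{t:CM}. For the third it is Theorem~\ref{t:uniform}(a) if $k$ is even, and Theorem~\ref{t:uniform}(c) if $k$ is odd. Hence, if the four conditions hold, then
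\[
\tau(H)\le\alpha\,\tau(H_1)+\beta\,\tau(H_2)\le a\,n(H)+b\,m(H).
\]
\qed

\section{Proof of Theorem~\ref{t:td}}\label{S:td}

We use the standard device of deleting vertices of large degree, as in~\cite{HeYe16,ThYe}.

\begin{lem}\label{l:greedy}
Let $a,b\ge0$ and $a+(d+1)b\ge1$. If $\tau(H)\le a\,n(H)+b\,m(H)$ for all $k$-uniform hypergraphs with $\Delta(H)\le d$, then this holds for all $k$-uniform hypergraphs.
\end{lem}

\proof Use induction on $n(H)$. Deleting a vertex of degree at least $d+1$, together with the edges containing it, lowers $\tau$ by at most~$1$ and the right side by at least~$1$. \qed

\noindent\textbf{Proof of Theorem~\ref{t:td}.} The pair $(a,b)=(\frac6{34},\frac7{34})$ satisfies the conditions of Theorem~\ref{t:all} for $k=5$, and $(\frac5{33},\frac7{33})$ satisfies them for $k=6$. Both pairs have $a+4b=1$. By Lemma~\ref{l:greedy}, every $k$-uniform hypergraph $H$ with $n$ vertices and $m$ edges satisfies
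\begin{equation}\label{e:first}
\tau(H)\le\frac{6n+7m}{34}\quad(k=5),\qquad\tau(H)\le\frac{5n+7m}{33}\quad(k=6).
\end{equation}
If $\Delta(H)\le4$, then $km\le4n$. Adding $(4n-5m)/102$ to the first bound and $7(2n-3m)/429$ to the second, we obtain
\begin{equation}\label{e:second}
\tau(H)\le\frac{11n+8m}{51}\quad(k=5),\qquad\tau(H)\le\frac{79n+70m}{429}\quad(k=6).
\end{equation}
Here $a+5b=1$ in both cases, so by Lemma~\ref{l:greedy} these bounds hold without the degree condition. If $k=6$ and $\Delta(H)\le5$, we may further add $70(5n-6m)/13299$ to get
\begin{equation}\label{e:third}
\tau(H)\le\frac{2799n+1750m}{13299}\quad(k=6).
\end{equation}
Now $a+6b=1$, so (\ref{e:third}) also holds without the degree condition.

Let $G$ be a graph of order $n$ with $\delta(G)\ge k$. For each vertex of $G$, choose $k$ of its neighbors as an edge. This defines a $k$-uniform hypergraph $H$ on $V(G)$ with $n$ edges, and $\gt(G)\le\tau(H)$. Putting $m=n$ in (\ref{e:second}) for $k=5$, and in (\ref{e:third}) for $k=6$, proves (a) and (b).

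Finally, average (\ref{e:first}) and (\ref{e:second}) with weights $\frac23,\frac13$ for $k=5$, and with weights $\frac9{35},\frac{26}{35}$ for $k=6$. This gives $c_5\le\frac{29}{153}$ and $c_6\le\frac{29}{165}$. The lower bounds come from $R_5$ and $R_6$. \qed

\section{Closing Comment}

Theorem~\ref{t:all} determines the linear bounds on $\tau$ in terms of order and size for maximum degree at most~$3$ and every uniformity. We have not classified the $3$-regular hypergraphs with $\tau=m/2$ that appear in Theorem~\ref{t:uniform}(b). Arbitrarily large connected examples exist already for $k=3$; see~\cite{BeHo}.

We do not claim that the bounds in Theorem~\ref{t:td} are sharp. In particular, part (a) does not reach the bound $4n/11$ conjectured by Thomass\'e and Yeo~\cite{ThYe}. For $c_5$ the remaining interval is $0.1875\le c_5<0.1896$, which suggests the following question.

\begin{quest}
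Does every $5$-uniform hypergraph $H$ satisfy $16\tau(H)\le3(n(H)+m(H))$?
\end{quest}

By Theorem~\ref{t:all} this is true when $\Delta(H)\le3$, and by Lemma~\ref{l:greedy} it would suffice to prove it when $\Delta(H)=4$.

\end{document}
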